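# Almost sure identifiability for an elliptic inverse problem with rough Besov and Gaussian priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a log-permeability $u$ on the three-dimensional torus from one pressure field $p$. Dashti, Harris and Stuart proved that the Bayesian formulation is well posed for Besov priors with $s>3/q$, whose draws can have an arbitrarily small Hölder exponent $t=s-3/q$. Existing uniqueness and consistency theorems need considerably more regularity. Assuming that the source vanishes on no open set, we prove posterior consistency for prior-almost every truth throughout this range, and for every Whittle–Matérn prior with continuous draws. For Besov priors, and for Matérn priors with $t<1/2$, the result is local: the pressure on an arbitrarily small open set determines the permeability there. This is false for smooth deterministic coefficients. We also obtain polynomial contraction rates, with the optimal exponent when $t$ is small. The main tool is a family of renormalized local statistics of $p$ which measure $\nabla u$.

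## 1. Introduction

Besov priors were introduced in [15] as wavelet models for spatially irregular functions. In [8] they were carried over to nonlinear inverse problems, the principal example being
$$-\nabla\cdot(e^{u}\nabla p)=f\quad\text{on }\mathbb T^3,\qquad \int p=0. \tag{1.1}$$
It is shown there that the posterior for $u$, given noisy point values of $p$, is well posed in the range $t:=s-3/q>0$. This leaves open whether the posterior finds $u$ as data accumulate, and even whether $p$ determines $u$.

For known $p$, equation (1.1) is a transport equation for $e^u$ along $\nabla p$, and the classical uniqueness theory follows its characteristics [17]. Bonito, Cohen, DeVore, Petrova and Welper [5] treat the Dirichlet problem with a positive source and coefficients in $H^\sigma\cap\mathrm{VMO}$, $\sigma>1/2$. They list injectivity for rough coefficients as an open problem. The statistical results [1, 12, 19] rest on deterministic stability estimates and require differentiable coefficients. For Laplace priors, Agapiou and Wang [1] need $s>4$ in three dimensions and a prior rescaled with the noise level, and they single out low regularity as an open direction.

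The transport structure also rules out local uniqueness for smooth coefficients. If $f=0$, then $p=x_1$ is a local solution for every $u=u(x_2,x_3)$. For general $f$ one may prescribe $u$ freely on a surface transversal to $\nabla p$.

We show that neither obstacle is present for random coefficients.

* Outside one null set of a Besov prior with any $t>0$, or of a Whittle–Matérn prior with $0<t<1/2$, the restriction of $p$ to an open set determines $\nabla u$ on the part of that set where $\nabla p\ne0$ (Theorem 4.1).
* If $f$ vanishes on no open set, the posterior is consistent in the supremum norm for both families and all $t>0$. In the cases above, sensors in a small open set suffice to learn $u$ on that set (Theorem 4.2).
* In the same cases, and away from the zeros of $f$ and $\nabla p$, the posterior contracts at a polynomial rate in the number $N$ of observations. For small $t$ the rate is $N^{-t/(2t+5)+o(1)}$, and this exponent is optimal (Theorem 4.3).

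The prior is fixed and is not truncated. The statements concern prior-almost every truth, whereas those of [1, 5, 12] concern every element of a smoothness class.

The mechanism is as follows. A large-scale gradient of $u$ changes the statistics of $p$ at frequency $K$ by a relative amount $K^{-1}$. There are $K^3$ samples at that frequency, so the sampling error is only $K^{-3/2}$. The difficulty is that $u$ is rough at every intermediate scale. These scales produce a much larger bias, in all orders of perturbation theory. We remove it with finitely many counterterms, chosen by a stable manifold argument for transfer operators.

Identifying lower order coefficients from high-frequency fluctuations is a known idea for linear SPDEs with additive noise [2, 14]. Renormalized statistics are used to separate measures in [13], and statistical parameters of a random potential are recovered from one realization in [16]. Here the noise and the unknown are the same function, and we recover the realization itself. We also borrow transfer operators on holomorphic functions [18] and the tuning of relevant parameters in the renormalization group [10]. The forward problem at the endpoint $t=0$ has recently been treated, at weak disorder, in [3].

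Section 2 describes the priors. Section 3 proves the main estimate, Theorem 3.1, and Section 4 applies it to the inverse problem.

## 2. Besov and Whittle–Matérn measures

Fix $t>0$, an integer $r\ge t+3$, and $f\in C^r(\mathbb T^3)$ with mean zero.

Let $\psi^1,\dots,\psi^7$ be tensor-product Daubechies wavelets of class $C^r$. They and their scaling function have compact support, and their moments of order less than $r$ vanish [9]. Number the periodized orthonormal basis $\{\psi_l\}$ by level $j$, and within each level lexicographically in the type $m$ and position $k$. The $(\kappa,B^s_{qq})$ measure of [8, 15], with $1\le q<\infty$, $\kappa>0$ and $s=t+3/q$, is the law of
$$u=\kappa^{-1/q}\sum_{l\ge1}l^{-(s/3+1/2-1/q)}\xi_l\psi_l ,$$
where the $\xi_l$ are independent with density proportional to $e^{-|x|^q/2}$.

The deterministic weight $\sigma_{j,k,m}$ of $\psi^m(2^j\cdot-k)$ satisfies $\sigma_{j,k,m}\asymp2^{-jt}$. Moreover $\sigma_{j,k',m}/\sigma_{j,k,m}\to1$ as $j\to\infty$, uniformly over neighbouring $k,k'\in\{0,\dots,2^j-1\}^3$. We use nothing else about the weights.

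The Whittle–Matérn measure is the centred Gaussian measure whose covariance is a positive multiple of $(\tau^2-\Delta)^{-t-3/2}$, with $\tau>0$. We write $\mu_0$ for either prior.

**Proposition 2.1.** *A draw from $\mu_0$ can be written as $u=u_\emptyset+\sum_\lambda u_\lambda$, with independent symmetric summands indexed by $\lambda=(j,k)$, $j\ge0$, $k\in\{0,\dots,2^j-1\}^3$. Here $u_\emptyset\in C^r$, and $u_\lambda$ is the periodization of $2^{-jt}\eta_\lambda(2^j\cdot-k)$. For some power of two $R_0$ and some $c>0$, each $\eta_\lambda$ is supported in $B(0,R_0/4)$, and $\sup_\lambda\mathbb E\exp(c\|\eta_\lambda\|_{C^r})<\infty$.*

*Proof.* In the Besov case, group the seven wavelets at each position.

In the Gaussian case we use the wave equation decomposition of [4]. Let $\mathsf k\ne0$ be real and even, with Fourier transform in $C_c^\infty(-1,1)$, and let $\mathsf A=(\tau^2-\Delta)^{1/2}$. The covariance is $c\int_0^\infty s^{2t+2}\mathsf k(s\mathsf A)^2\,ds$. By finite speed of propagation, $\mathsf k(s\mathsf A)$ has a smooth kernel $\mathsf k_s$ supported in $|x|\le s$. The functions $s^3\mathsf k_s(s\,\cdot)$, $s\le1$, are bounded in $C^\infty$. The part $s>1$ gives a smooth field $u_\emptyset$. With $W$ a white noise, put
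$$u_\lambda(x)=\sqrt c\int_{2^{-j-1}}^{2^{-j}}\int_{2^{-j}(k+[0,1)^3)}s^{t+1}\mathsf k_s(x-z)\,W(dz\,ds).$$
Scaling, Sobolev embedding and Fernique's theorem give the moment bound. ∎

Write $|\lambda|=j$, $x_\lambda=2^{-j}k$, $\rho_j=R_02^{-j}$ and $u_{<J}=u_\emptyset+\sum_{|\lambda|<J}u_\lambda$. For $\Lambda\in\mathbb N$ let
$$\mathcal A_\Lambda=\{\|u_\emptyset\|_{C^r}\le\Lambda,\ \|\eta_\lambda\|_{C^r}\le\Lambda+|\lambda|^2\text{ for all }\lambda\}.$$
Then $\mathbb P(\mathcal A_\Lambda)\uparrow1$. Under $\mathbb P_\Lambda=\mathbb P(\cdot\,|\mathcal A_\Lambda)$ the summands remain independent and symmetric. On $\mathcal A_\Lambda$, all subsums of the series are bounded in $C^{t'}$ for each non-integer $t'<t$. By Schauder's estimates, so are the gradients of the corresponding pressures. We fix $t_0\in(0,\min(t,1))$.

For such a subsum, let $a$ be its exponential and let $\Gamma_a$ be the projection onto periodic gradients which is orthogonal in $L^2(a\,dx)$. If $F$ is supported in $B(z,\rho)$ and $|x-z|\ge8\rho$, then
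$$|\Gamma_aF(x)|\lesssim|x-z|^{-3}\|F\|_{L^1}. \tag{2.1}$$
To see this, apply the interior gradient estimate near $x$, use self-adjointness, and apply it again near $z$.

## 3. Local statistics of the pressure

In this section $\mu_0$ is either a Besov measure, and we set $\nu=2$, or a Whittle–Matérn measure with $t<1/2$, and we set $\nu=3$. Put
$$\gamma=\tfrac12-(\nu-2)t>0,\qquad K=2^J,\qquad\delta=K^{-t}.$$
Let $B_\rho=B(0,\rho)$ and $B=B_1$. Fix a radial $\vartheta\in C_c^\infty(B)$ of integral one. For a vector field $E$ on $B$ put $n(E)=\int\vartheta E$ and $H(E)=-\int E\otimes\nabla\vartheta$. Finally, let $n_J(x)=n(\nabla p(x+\rho_J\cdot))$.

**Theorem 3.1.** *Fix $\Lambda$, a compact set $\mathcal K\subset(0,1)^3$, an index $l\le3$, and a homogeneous polynomial $P_*$ on $\mathbb R^3$ of degree $D\ge3$. For every large integer $\ell$ and all sufficiently large multiples $J$ of $\ell$, there are statistics $\mathcal O_J(x)$, $x\in\mathcal K$, depending only on $\nabla p|_{B(x,\rho_J)}$, such that for all $m<\infty$ and $\chi\in L^2(\mathcal K)$*
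$$\Big\|\int\chi\,\big(P_*(n_J)\,\partial_lu_{<J}-\mathcal O_J\big)\,dx\Big\|_{L^m(\mathbb P_\Lambda)}\le C_mJ^CK^{-\gamma}\|\chi\|_{L^2}. \tag{3.1}$$
*The quantity $K^{-1}\mathcal O_J(x)$ is a linear combination of the observables in (3.7) and (3.8) below, evaluated at $\nabla p(x+\rho_J\cdot)$. The coefficients are deterministic, bounded and Borel in $x$.*

The proof occupies the rest of the section. Expectations are taken under $\mathbb P_\Lambda$. Implicit constants never depend on $J$, $x$ or the scale index $i$.

### 3.1. Local states

We summarize the medium outside a ball by a *state* $s=(w,\Gamma,E,\varphi)$. Its components are complex valued:

* $w\in C(\bar B)$, with norm $\|w\|_\infty+\|w\|_{C^r(B_{1/4})}$;
* $\Gamma$ is a bounded operator from $L^2(B;\mathbb C^3)$ into the gradients of $H^1(B)$ functions;
* $E$ is such a gradient, and $\varphi\in C^r(\bar B)$.

The state is *consistent* if, in $B$,
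$$\nabla\cdot\big(e^w(\Gamma F-F)\big)=0\ \text{ for all }F,\qquad-\nabla\cdot(e^wE)=\varphi .$$
Define operators on $\mathbb R^3$ by
$$\Gamma_0=\nabla\Delta^{-1}\nabla\cdot,\qquad\Gamma_1(b)F=\nabla\Delta^{-1}\big(b\cdot(F-\Gamma_0F)\big).$$
We use the same symbols for their compressions to $B$. Let $\mathcal D$ be the set of states with $\|w\|<1$ and $\|\Gamma-\Gamma_0\|<1$. Define $\mathcal D'$ likewise, with radii $1/2$.

We need three maps on states. Each is holomorphic, and linear in $(E,\varphi)$.

*Correction* $\mathsf C$ adds to $E$ and to each $\Gamma F$ the unique element of $\nabla H_0^1(B)$ that makes the state consistent. It is bounded on $\mathcal D$ by the Lax–Milgram lemma, since $\operatorname{Re}e^w\ge e^{-1}\cos1$.

*Insertion* of a small $\zeta\in C(\bar B)$ is defined, with $m_\zeta=e^\zeta-1$, by
$$\mathsf I_\zeta s=\big(w+\zeta,\ (1+\Gamma m_\zeta)^{-1}\Gamma(1+m_\zeta),\ (1+\Gamma m_\zeta)^{-1}E,\ \varphi\big).$$

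*Magnification* is
$$\mathsf M_\rho s=\big(w(\rho\cdot)-w(0),\ \Gamma^\rho,\ E(\rho\cdot),\ \rho e^{-w(0)}\varphi(\rho\cdot)\big),$$
where $\Gamma^\rho$ is $\Gamma$ compressed to $B_\rho$ and rescaled to $B$.

Direct substitution shows that insertion and magnification preserve consistency, that $\mathsf I_{\zeta'}\mathsf I_\zeta=\mathsf I_{\zeta+\zeta'}$, and that magnification commutes with the insertion of functions supported in $B_\rho$.

**Lemma 3.2.** *Let $s$ be consistent, with $\|w\|\le1$, $\|\Gamma\|\le C$ and $\|(E,\varphi)\|\le1$. Then $\|E\|_{C^{r-1}(B_{1/6})}\lesssim1$. With $b=\nabla w(0)$, $n=E(0)$ and $H=\nabla E(0)$, we have for $\rho\le1/6$*
$$\mathsf M_\rho s=(0,\Gamma_0,n,0)+\rho\,\big(b\cdot y,\ \Gamma_1(b),\ Hy,\ -\operatorname{tr}H-b\cdot n\big)+O(\rho^{3/2}). \tag{3.2}$$

*Proof.* Interior regularity for $\nabla\cdot E=-\nabla w\cdot E-e^{-w}\varphi$ and Taylor's formula give everything except the expansion of $\Gamma$.

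Let $F$ be supported in $B_\rho$ with $\|F\|_2=1$. Put $F^\perp=F-\Gamma_0F$ and $V=\Gamma F-\Gamma_0F$. In $B_{1/4}$ the gradient field $V$ satisfies
$$\nabla\cdot V=\nabla w\cdot(F^\perp-V).$$
Hence $\|V\|_{L^6(B_{1/5})}\lesssim1$.

Since $|F^\perp(y)|\lesssim\rho^{3/2}|y|^{-3}$ for $|y|>2\rho$, we have $\||y|F^\perp\|_2\lesssim\rho$. Thus $V'=\nabla\Delta^{-1}(1_{B_{1/4}}(\nabla w-b)\cdot F^\perp)$ is $O(\rho)$ in $L^6$, and so $O(\rho^2)$ in $L^2(B_\rho)$.

The gradient field $V-\Gamma_1(b)F-V'$ is bounded in $L^2(B_{1/5})$, and its divergence $-\nabla w\cdot V$ is bounded in $L^6(B_{1/5})$. It is therefore bounded on $B_{1/6}$, and so it is $O(\rho^{3/2})$ in $L^2(B_\rho)$. Rescaling gives (3.2). ∎

Let $L=2^\ell$ and define the step map
$$\mathsf S_\zeta=\mathsf M_{1/L}\mathsf I_\zeta\mathsf C,\qquad\|\zeta\|:=\|\zeta\|_\infty+\|\zeta\|_{C^r(B_{1/(4L)})}.$$
By (3.2), for large $L$ there is $\zeta_*(L)>0$ with the following property. On $\{\|\zeta\|\le\zeta_*\}$ the map $\mathsf S_\zeta$ is holomorphic in $\zeta$, sends $\mathcal D$ into $\mathcal D'$, and increases $\|(E,\varphi)\|$ by at most a factor $C_0\ge1$ independent of $L$. Fix $L$ so large that also $C_0^D\le L^{1/4}$.

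We now attach states to the random medium. Let
$$I_j(x)=\{\lambda:|\lambda|\ge j,\ |x_\lambda-x|\le\rho_j/2\},\qquad u^{x,j}=u-\sum_{\lambda\in I_j(x)}u_\lambda .$$
The removed summands are supported in $B(x,\rho_j)$, and $u^{x,j}=u_{<j}$ on $B(x,\rho_j/4)$. Let $p^{x,j}$ be the pressure for $u^{x,j}$. The *true state* $s_j(x)$ has components
$$w=u^{x,j}(x+\rho_j\cdot)-u^{x,j}(x),\quad E=\nabla p^{x,j}(x+\rho_j\cdot),\quad\varphi=\rho_je^{-u^{x,j}(x)}f(x+\rho_j\cdot),$$
and its $\Gamma$ is $\Gamma_{\exp u^{x,j}}$ compressed to $B(x,\rho_j)$ and rescaled. This state is consistent, with $\|w\|\lesssim2^{-jt_0}$ and $\|\Gamma\|+\|(E,\varphi)\|\lesssim1$.

Let $j_0$ be a large multiple of $\ell$, and write $j=J-i\ell$ for $0\le i\le I:=(J-j_0)/\ell$. For $i\ge1$ let $\zeta_i$ be the sum of $u_\lambda(x+\rho_j\cdot)$ over $I_j(x)\setminus I_{j+\ell}(x)$. Let $\zeta_0$ be the corresponding sum over $I_J(x)$, measured in the supremum norm. The weak form of (1.1) gives
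$$s_{j+\ell}(x)=\mathsf S_{\zeta_i}s_j(x),\qquad\nabla p(x+\rho_J\cdot)=\text{the $E$-component of }\mathsf I_{\zeta_0}s_J(x).$$
The $\zeta_i$ are independent and symmetric. Proposition 2.1 yields
$$\big(\mathbb E\|\zeta_i\|^m\big)^{1/m}\lesssim2^{-jt}=\delta L^{ti},\qquad\|\zeta_i\|\lesssim j^22^{-jt}\ \text{ surely}. \tag{3.3}$$
For large $j_0$ we thus have $\|\zeta_i\|\le\zeta_*/2$. Lemma 3.2, applied to $s_{j-\ell}(x)$, then shows that $s_j(x)\in\mathcal D'$ for all $j\ge j_0$.

### 3.2. Transfer operators

Let $\mathcal B$ be the Banach space of holomorphic functions on $\mathcal D$ which are homogeneous polynomials of degree $D$ in $(E,\varphi)$. The norm is the supremum over $\|(E,\varphi)\|\le1$. Define
$$TF=F\circ\mathsf S_0,\qquad T_iF=\mathbb E[F\circ\mathsf S_{\zeta_i}].$$
Cauchy's estimate, symmetry and (3.3) give $\|T_i-T\|\lesssim2^{-2jt}$. Hence
$$\eta:=\sum_{i=1}^I\|T_i-T\|\lesssim2^{-2j_0t}. \tag{3.4}$$

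We have $T^iF=F\circ\mathsf M_{L^{-i}}\mathsf C$. Taylor expansion of $F$ along (3.2) gives, in operator norm,
$$T^i=\Pi_0+L^{-i}\Pi_1+O(L^{-3i/2}). \tag{3.5}$$
In terms of the jets $(b,n,H)$ of $\mathsf Cs$, the function $\Pi_0F$ is a combination of monomials of type $n^D$. The function $\Pi_1F$ is a combination of monomials of types $Hn^{D-1}$ and $bn^D$.

Comparing $T^{i+1}$ with $TT^i$ and $T^iT$ shows that $T\Pi_0=\Pi_0T=\Pi_0$ and $T\Pi_1=\Pi_1T=L^{-1}\Pi_1$. It follows that $\Pi=\Pi_0+\Pi_1$ is a projection onto a finite-dimensional space $\mathcal V$, and that
$$\|T^i(1-\Pi)\|\lesssim L^{-3i/2},\qquad T^{-i}\Pi=\Pi_0+L^i\Pi_1 .$$

For a sequence $G=(G_0,\dots,G_I)$ in $\mathcal B$, put
$$|G|=\sum_iL^{3i/2}\|G_i\|,\qquad c_0(G)=\sum_iT^{-i}\Pi G_i\in\mathcal V .$$
The next lemma is a Lyapunov–Perron construction.

**Lemma 3.3.** *If $\eta$ is small, there is a linear map $c$ with values in $\mathcal V$ such that $\|c(G)-c_0(G)\|\lesssim\eta|G|$, with the following property. If $c(G)=0$, then the solution of*
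$$R_0=G_0,\qquad R_i=T_iR_{i-1}+G_i \tag{3.6}$$
*satisfies $\|R_i\|\lesssim L^{-3i/2}|G|$.*

*Proof.* For a sequence $X$ set
$$(\mathcal JX)_i=\sum_{k\le i}T^{i-k}(1-\Pi)X_k-\sum_{k>i}T^{i-k}\Pi X_k .$$
Then $\|(\mathcal JX)_i\|\lesssim L^{-3i/2}|X|$. Moreover $(\mathcal JX)_i=T(\mathcal JX)_{i-1}+X_i$ and $(\mathcal JX)_0=X_0-c_0(X)$.

By contraction, the equations $X_0=G_0$ and $X_i=G_i+(T_i-T)(\mathcal JX)_{i-1}$ have a unique solution, and $|X-G|\lesssim\eta|G|$. Put $c(G)=c_0(X)$. When this vanishes, $\mathcal JX$ solves (3.6). ∎

### 3.3. Observables

Let $\mathcal S$ be the space of smooth compactly supported functions whose moments of order less than $r$ vanish. An *observable* is a function of $b\in\mathbb C^3$ and of a vector field $E$ on $B$. The *target* observable is $b_lP_*(n(E))$. The others depend on $E$ alone:
$$P(n(E)),\qquad H_{ab}(E)\,P(n(E)), \tag{3.7}$$
$$\delta^{2-2\nu}\,P(n(E))\prod_{\alpha=1}^\nu\langle E,\theta_\alpha\rangle,\qquad\theta_\alpha=\nabla\Delta g_\alpha . \tag{3.8}$$
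In each case $P$ is a monomial making the total degree in $E$ equal to $D$. The functions $g_\alpha\in\mathcal S$ are supported in $B$ and are taken from a finite list, chosen in Lemma 3.5.

Start from a state $s^i=s\in\mathcal D$ and set $s^{h-1}=\mathsf S_{\zeta_h}s^h$ for $h=i,\dots,1$. Let $E_*$ be the $E$-component of $\mathsf I_{\zeta_0}\mathsf Cs^0$. For an observable $O$ put
$$F_i(s)=\mathbb E\,O(b(s^0),E_*).$$
Then $F_i=T_iF_{i-1}$. Furthermore, $F_i(s_j(x))$ is the conditional expectation of
$$O(x):=O\big(\rho_J\nabla u_{<J}(x),\nabla p(x+\rho_J\cdot)\big)$$
given the summands outside $I_j(x)$.

For the target and for (3.7), set $R_i=F_i$, so that $G=(F_0,0,\dots,0)$ in (3.6). By (3.2), $c_0(G)$ equals, up to $O(\delta^2)$, the polynomial $b_lP_*(n)$, $P(n)$ or $H_{ab}P(n)$ respectively.

The observables (3.8) have a large prefactor, so we separate the terms that carry it. Let $Z^i_\alpha(s)=\langle E(L^{-i}\cdot),\theta_\alpha\rangle$, where $E$ is taken from $\mathsf Cs$. Lemma 3.2 and the vanishing moments give
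$$|Z_\alpha^i(s)|\lesssim L^{-(r-1)i}\|(E,\varphi)\| .$$
Write
$$Y^i_\alpha:=\langle E_*,\theta_\alpha\rangle-Z^i_\alpha(s)=\sum_{h=0}^i\Delta_{\alpha,h},$$
where $\Delta_{\alpha,0}=\langle E_*,\theta_\alpha\rangle-Z^0_\alpha(s^0)$ and $\Delta_{\alpha,h}=Z_\alpha^{h-1}(\mathsf S_{\zeta_h}s^h)-Z_\alpha^{h-1}(\mathsf S_0s^h)$. By Cauchy's estimate,
$$|\Delta_{\alpha,h}|\lesssim\|\zeta_h\|\,L^{-(r-1)h}\,\|(E,\varphi)(s^h)\| . \tag{3.9}$$
Set
$$R_i=\delta^{2-2\nu}\,\mathbb E\Big[P(n(E_*))\prod_\alpha Y_\alpha^i\Big],\qquad F_i^\flat=F_i-R_i,$$
and define $G$ by (3.6). For the other observables put $F_i^\flat=0$.

**Lemma 3.4.** *For the observables (3.8), $\|G_i\|\lesssim L^{-7i/4}$, uniformly in $j_0$.*

*Proof.* We have
$$G_i=\delta^{2-2\nu}\,\mathbb E\Big[P(n(E_*))\Big(\prod_\alpha Y^i_\alpha-\prod_\alpha(Y^i_\alpha-\Delta_{\alpha,i})\Big)\Big].$$
Every term contains a factor $\Delta_{\alpha,i}$. The growth of $\|(E,\varphi)\|$ costs at most $C_0^{Di}\le L^{i/4}$ in total. By (3.3) and (3.9), the expectation is $O(\delta^\nu L^{-(r-1-t)i}L^{i/4})$. Since $r-1-t\ge2$, this settles the case $\nu=2$.

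For $\nu=3$, replace every $\zeta_h$ by $z\zeta_h$. The integrand is then $z^3\Xi(z)$, where $\Xi$ is holomorphic on $|z|\le\zeta_*/\max_{h\le i}\|\zeta_h\|$ and obeys there the bound just used. By symmetry, $\mathbb E\Xi(1)=\frac12\mathbb E[\Xi(1)-\Xi(-1)]$. Cauchy's estimate now gains a factor $\max_h\|\zeta_h\|$, whose moments are of order $\delta L^{ti}$. As $r\ge4$ and $t<1/2$, we have $r-1-2t\ge2$, and the claim follows. ∎

### 3.4. Non-degeneracy

**Lemma 3.5.** *There is a finite list of tuples $(g_\alpha)$ with the following property, for $x\in\mathcal K$ and large $J$. Every unit vector of $\mathcal V$ is a linear combination of the vectors $c_0(G)$ belonging to (3.7) and (3.8), with coefficients bounded independently of $x$, $J$ and $j_0$.*

*Proof.* The observables (3.7) supply the monomials not containing $b$. It remains to compute the part of $c_0(G)$ that is linear in $b$, for the observables (3.8).

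By (3.6) and Lemma 3.4, for fixed $i$ and $J\to\infty$,
$$c_0(G)=T^{-i}\Pi R_i+o(1)+O(L^{-3i/4}).$$
Use coordinates centred at $x$, with unit $\rho_J$. Let $\zeta$ be the sum of all $u_\lambda$ with $\lambda\in I_j(x)$. Put $\Gamma_\varepsilon=\Gamma_0+\varepsilon\Gamma_1(b)$ and $E_\varepsilon=(1+\Gamma_\varepsilon m_\zeta)^{-1}n$. By (3.2) and the composition rules for states, the part of $T^{-i}\Pi R_i$ linear in $b$ is
$$\delta^{2-2\nu}\,\partial_\varepsilon\big|_{\varepsilon=0}\,\mathbb E\Big[P(n(E_\varepsilon))\prod_\alpha\langle E_\varepsilon,\theta_\alpha\rangle\Big]. \tag{3.10}$$
We shall use
$$E_\varepsilon=n-\Gamma_\varepsilon(\zeta n)+\Gamma_\varepsilon\big(\zeta\Gamma_\varepsilon(\zeta n)-\tfrac12\zeta^2n\big)+O(\zeta^3),\qquad\Gamma_\varepsilon^*\nabla\Delta g=\nabla\Delta g+\varepsilon(\nabla\partial_bg-b\Delta g). \tag{3.11}$$

We show that, as $J\to\infty$ along subsequences and then $i\to\infty$, (3.10) tends to $P(n)S(b,n)$. We also show that, as the $g_\alpha$ range over $\mathcal S$, the polynomials $S$ span all those that are linear in $b$ and homogeneous of degree $\nu$ in $n$.

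A linear functional on these polynomials is a tensor $A(\cdot\,;\cdot,\dots,\cdot)$, symmetric in its last $\nu$ arguments. Its value on $(b\cdot v)\prod_\alpha(n\cdot v_\alpha)$ is $A(v;v_1,\dots,v_\nu)$. Let $A'$ be its contraction over the first two arguments. We must prove that $A=0$ whenever $A$ annihilates every $S$.

**The Besov case.** Along a subsequence, the wavelet grids and normalized variances converge to a *configuration*. It consists of an orthonormal system and of variances,
$$e_{h,k,m}(y)=2^{3h/2}\psi^m(2^hy+o_h-k),\qquad v_{h,m}\asymp2^{-h(2t+3)},\qquad h\in\mathbb Z,$$
where $o_h\in\mathbb R^3/\mathbb Z^3$ and $o_{h+1}=2o_h$. The variances do not depend on $k$, by the slow variation of the weights. Define
$$\mathcal C(g,g')=\sum_{h,k,m}v_{h,m}\langle g,e_{h,k,m}\rangle\langle g',e_{h,k,m}\rangle .$$
This series converges, uniformly under translations, for compactly supported $L^2$ functions whose moments of order less than $r$ vanish. From (3.11), with $M=\partial_b\partial_n-(b\cdot n)\Delta$,
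$$S=\mathcal C(\partial_n\Delta g_1,Mg_2)+\mathcal C(Mg_1,\partial_n\Delta g_2).$$

Let $\tau_z$ denote translation by $z$. Each level contributes a periodic function to $z\mapsto\mathcal C(\tau_zg,\tau_zg')$, so this function is almost periodic. Its Fourier–Bohr coefficient at $\omega\ne0$ has the form
$$\int c_\omega(\xi)\,\hat g(\xi)\,\hat g'(\omega-\xi)\,d\xi,$$
where $c_\omega$ does not depend on $g,g'$. Only levels with $\omega\in2\pi2^h\mathbb Z^3$ contribute to $c_\omega$. By Cauchy–Schwarz, level $h$ contributes $O(2^{2h(r-t)})$ to the $L^1$ norm of $|\xi|^r|\omega-\xi|^rc_\omega$, so that norm is finite.

Suppose that $A$ annihilates every $S$. Translate $g_1$ and $g_2$ independently and use uniqueness of Fourier transforms. For each $\omega\ne0$ we find that either $c_\omega=0$ almost everywhere, or, for all $\xi$ and $\xi'=\omega-\xi$, the tensor $A$ annihilates
$$|\xi|^2|\xi'|^2\big[(n\cdot\xi)\,\mathfrak m(\xi')+(n\cdot\xi')\,\mathfrak m(\xi)\big],\qquad\mathfrak m(\xi)=\frac{(b\cdot\xi)(n\cdot\xi)}{|\xi|^2}-b\cdot n .$$
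In the second case, the terms of degree four in $\xi$ give
$$A(\omega;\xi,\xi)|\xi|^2-2A(\xi;\xi,\xi)\,\omega\cdot\xi+A'(\omega)|\xi|^4=0\quad\text{for all }\xi. \tag{3.12}$$

Assume first that (3.12) holds for all $\omega$. Taking $\omega=\xi$ gives $A(\xi;\xi,\xi)=A'(\xi)|\xi|^2$, and then
$$A(\omega;\xi,\xi)=2A'(\xi)\,\omega\cdot\xi-A'(\omega)|\xi|^2 .$$
Contraction yields $A'=3A'$, so $A=0$.

Thus, if $A\ne0$, the solutions $\omega$ of the linear condition (3.12) lie in a plane. Then $\mathcal C$ is invariant under the translations $\tau_z$ normal to that plane. Apply this to two basis elements $e,e'$ with variances $v,v'$. We obtain $(v-v')\langle\tau_ze,e'\rangle=0$.

Take $e$ at level zero. It follows that each $\tau_ze$ is orthogonal to all wavelets above some fixed level, and so lies in one fixed space of the multiresolution analysis. The elements of that space supported in a given ball form a finite-dimensional space. But distinct translates of $e$ are linearly independent. This contradiction shows that $A=0$.

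The configurations form a compact set in the product topology, and $S$ depends continuously on them. Hence finitely many pairs $(g_1,g_2)$ span uniformly for all configurations. The set of configurations is invariant under dyadic rescaling, so we may take these functions to be supported in $B$.

**The Gaussian case.** Terms of odd degree in $\zeta$ have mean zero. So the limit of (3.10) is given by the terms of degree four, computed by Wick's formula. The conditioning on $\mathcal A_\Lambda$ disappears as $J\to\infty$.

By (3.11), every pairing has at least one end in $B$. For $i\ge1$, every summand of level at least $j$ that meets $B(x,\rho_J)$ belongs to $I_j(x)$. We may therefore compute as if $\zeta/\delta$ were stationary. Its limiting spectral density is
$$c\int_0^{L^i/R_0}s^{2t+2}\mathsf k(s|\xi|)^2\,ds,$$
which increases to $c'|\xi|^{-2t-3}$ as $i\to\infty$.

Put $\beta=-\sqrt{-1}\,\varepsilon b$ and
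$$\Phi(\xi)=\frac{n\cdot(\xi+\beta)}{\xi\cdot(\xi+\beta)}=\Phi_0+\Phi_1+O(\beta^2),\qquad\Phi_0=\frac{n\cdot\xi}{|\xi|^2},\quad\Phi_1=\frac{\beta\cdot n-\Phi_0\,\beta\cdot\xi}{|\xi|^2}.$$
To first order in $\varepsilon$, the linear term in (3.11) has multiplier $-\xi\Phi(\xi)$. The quadratic term, at input frequencies $x,y$ with $\xi=x+y$, has symmetrized multiplier
$$\frac{\xi\,\big[x\cdot y\,(\Phi(x)+\Phi(y))+\beta\cdot n\big]}{2\,\xi\cdot(\xi+\beta)} .$$

For real $b$ and $n$, the function $\Phi_0$ is real and $\Phi_1$ is imaginary. So all covariances of linear terms have zero $\varepsilon$-derivative, and the fluctuations of $P(n(E_\varepsilon))$ contribute nothing. The self-pairing of the quadratic term is a constant vector, which $\Gamma_\varepsilon^*\theta_\alpha$ annihilates. By dominated convergence, the remaining pairings give
$$S=c''\int_{\xi_1+\xi_2+\xi_3=0}\prod_\alpha|\xi_\alpha|^4\hat g_\alpha(\xi_\alpha)\sum_{\rm cyclic}|\xi_2|^{-2t-3}|\xi_3|^{-2t-3}\,\Psi(\xi_2,\xi_3).$$
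Here $c''\ne0$, and $\Psi$ is the part linear in $\beta$ of
$$\frac{\Phi(-x)\Phi(-y)\big[x\cdot y\,(\Phi(x)+\Phi(y))+\beta\cdot n\big]}{(x+y)\cdot(x+y+\beta)} .$$
Explicitly,
$$\begin{aligned}|x+y|^2\Psi(x,y)={}&\Phi_0(x)\Phi_0(y)\,\beta\cdot n-x\cdot y\,\big[\Phi_1(x)\Phi_0(y)^2+\Phi_1(y)\Phi_0(x)^2\big]\\&-x\cdot y\;\Phi_0(x)\Phi_0(y)\big(\Phi_0(x)+\Phi_0(y)\big)\frac{\beta\cdot(x+y)}{|x+y|^2}.\end{aligned}$$

Suppose that $A$ annihilates every $S$, and let $\Psi_A$ be the rational function obtained by applying $A$ to $\Psi$. Uniqueness of Fourier transforms gives
$$\sum_{\rm cyclic}|\xi_1|^{2t+3}\,\Psi_A(\xi_2,\xi_3)=0 .$$
Set $\xi_1=se$ with $|e|=1$, keep $\xi_2$ fixed, and let $s\downarrow0$. Two of the three terms are meromorphic in $s$ near zero. The third is $s^{2t+3}$ times a rational function, and $2t+3$ is not an integer. Hence $\Psi_A\equiv0$.

Now replace $x$ by $sx$ in $\Psi_A(x,y)$ and take the coefficient of $s^{-1}$. This gives
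$$|x|^2|y|^2A'(x,y)=x\cdot y\,\big[|x|^2A'(y,y)+|y|^2A'(x,x)-A(x;x,y,y)\big].$$
Thus $A'(x,y)=0$ whenever $x\perp y$, so $A'$ is a multiple $c$ of the identity. Then $A(x;x,y,y)=c|x|^2|y|^2$, and contraction in $x$ gives $c=3c$. So $A$ is antisymmetric in its first two arguments and symmetric in its last three, which forces $A=0$. By scaling, a finite spanning list can again be taken with supports in $B$.

In both cases, multiplication by the monomials $P$ produces all monomials of type $bn^D$. Every sequence $(x,J)$ with $J\to\infty$ has a subsequence of the kind just considered, and this gives the stated uniformity. ∎

### 3.5. Proof of Theorem 3.1

Choose $j_0$ so large that, by (3.4) and Lemma 3.3, Lemma 3.5 remains true with $c$ in place of $c_0$. Then there are bounded coefficients $a_O(x)$ such that the sequence $G$ belonging to
$$W=O^{\rm target}-\sum_Oa_O(x)\,O$$
satisfies $c(G)=0$. The sum runs over (3.7) and (3.8). We take the solution of least norm. It is Borel in $x$, because the $\zeta_i$ are. Put $\mathcal O_J(x)=\rho_J^{-1}\sum_Oa_O(x)O(x)$. Since $K\delta^{2-\nu}K^{-3/2}=K^{-\gamma}$, it suffices to show that $X=\int\chi(x)W(x)\,dx$ satisfies
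$$\|X\|_{L^m}\lesssim J^C\delta^{2-\nu}K^{-3/2}\|\chi\|_2 . \tag{3.13}$$

By Lemma 3.3, the functions $R_i$ belonging to $W$ satisfy $\|R_i\|\lesssim L^{-3i/2}=(2^j/K)^{3/2}$.

On true states we can also bound the factors $Z^i_\alpha$. Telescope from the coarsest scale $j_0$, and use (3.9), the sure bound in (3.3), and $r-1-t\ge2$. This gives
$$|Z_\alpha^i(s_j(x))|\lesssim J^2\delta L^{-2i},\qquad|\langle\nabla p(x+\rho_J\cdot),\theta_\alpha\rangle|\lesssim J^2\delta . \tag{3.14}$$
Each term of $F_i^\flat$ is $\delta^{2-2\nu}$ times a product of $k\ge1$ factors $Z^i_\alpha$ and a holomorphic function of size $O(\delta^{\nu-k}L^{i/4})$. Hence
$$|F_i(s_j(x))|\lesssim J^C\delta^{2-\nu}(2^j/K)^{3/2}. \tag{3.15}$$

We next estimate the effect of changing one summand $u_\lambda$ within its permitted range. Interpolate linearly between the two values, with velocity $\dot u$. Then
$$\partial(\nabla p)=-\Gamma_a(\dot u\,\nabla p),\qquad\partial\Gamma_a=\Gamma_a\dot u\,(1-\Gamma_a).$$
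Put $k_\lambda(x)=(1+2^{\min(|\lambda|,J)}|x-x_\lambda|)^{-3}$.

Suppose first that $j-\ell\le|\lambda|<j\le J$. By (2.1) and $L^2$-boundedness, $s_j(x)$ moves at speed $O(J^22^{-jt}k_\lambda(x))$ within $\mathcal D'$. By Cauchy's estimate, each $Z^i_\alpha$ therefore moves at speed $O(J^2\delta L^{-2i}k_\lambda(x))$. Applying Cauchy's estimate to $R_i$ and to the other factors of $F_i^\flat$, and using (3.14), we find
$$\operatorname{osc}_\lambda F_i(s_j(x))\lesssim J^C\delta^{2-\nu}(2^j/K)^{3/2}k_\lambda(x). \tag{3.16}$$

Suppose next that $|\lambda|\ge J$. For a fixed $\theta\in C_c^\infty(B)$ put $\theta_x=\rho_J^{-3}\theta((\cdot-x)/\rho_J)$. Schauder's estimate and (2.1) give $|\Gamma_a(\theta_x/a)(z)|\lesssim K^3(1+K|z-x|)^{-3}$. By self-adjointness, $\int\nabla p\cdot\theta_x$ changes by $O(|\lambda|^2\delta\,2^{3(J-|\lambda|)}k_\lambda(x))$. Together with (3.14), this gives
$$\operatorname{osc}_\lambda W(x)\lesssim J^C\delta^{2-\nu}|\lambda|^22^{3(J-|\lambda|)}k_\lambda(x). \tag{3.17}$$

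Reveal $u_\emptyset$, and then the $u_\lambda$ in order of level. Given the levels below $j$, the variable $X$ has the same conditional mean as $\int\chi F_i(s_j(x))\,dx$. Consequently:

* (3.15) bounds the conditional mean at level $j_0$;
* (3.16), integrated against $|\chi|$, bounds the martingale differences at levels from $j_0$ to $J-1$;
* (3.17), integrated against $|\chi|$, bounds all later differences.

Schur's test gives
$$\sum_{|\lambda|=h}\Big(\int|\chi|k_\lambda\Big)^2\lesssim J^2\|\chi\|_2^2\times\begin{cases}2^{-3h},&h\le J,\\2^{3(h-J)}K^{-3},&h>J.\end{cases}$$
The squares of the bounds on the martingale differences therefore sum to $O(J^C\delta^{4-2\nu}K^{-3}\|\chi\|_2^2)$. The Azuma–Hoeffding inequality proves (3.13). ∎

## 4. Application to the elliptic inverse problem

Let $U\subset\mathbb T^3$ be open and nonempty. The data are
$$y_i=p(x_i)+\epsilon_i,\qquad i=1,\dots,N,$$
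where the $x_i$ are independent and uniform on $U$, and the $\epsilon_i$ are independent centred Gaussian variables of fixed positive variance. We write $\mu^N$ for the posterior under the prior $\mu_0$, and $p'$ for the pressure belonging to $u'$.

We first explain how to remove the weight $P_*(n_J)$ from (3.1). Given $\varepsilon>0$, choose an integer $M$ with $\varepsilon Mt_0\ge3$. For $n_0\ne0$ put
$$P_{n_0}(n)=1-\big(1-|n|^4/|n_0|^4\big)^M .$$
This is a linear combination of the homogeneous polynomials $|n|^{4h}$, $1\le h\le M$, to each of which Theorem 3.1 applies with a common $\ell$. Its coefficients are bounded when $|n_0|\gtrsim1$. Since $|\nabla u_{<J}|\lesssim K$ on $\mathcal A_\Lambda$,
$$|n_0|\gtrsim1,\quad|n_J(x)-n_0|\lesssim K^{-\varepsilon t_0}\quad\Longrightarrow\quad\big|(1-P_{n_0}(n_J(x)))\nabla u_{<J}(x)\big|\lesssim K^{-2}. \tag{4.1}$$
The second hypothesis holds on any cube of side $K^{-\varepsilon}$, with $n_0$ the value of $\nabla p$ at a point of the cube.

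### 4.1. Identifiability and consistency of the posterior measure

**Theorem 4.1.** *Let $\mu_0$ be a Besov measure with $s>3/q$, or a Whittle–Matérn measure with $0<t<1/2$. There is a Borel set $\Omega\subset C(\mathbb T^3)$ with $\mu_0(\Omega)=1$ such that the following holds for all $u,u'\in\Omega$ and all open sets $U$ on which $\nabla p=\nabla p'$.*

*(i) The function $u-u'$ is locally constant on $U\cap\{\nabla p\ne0\}$.*

*(ii) If $\{f\ne0\}$ is dense in $U$, then $u=u'$ on $U$.*

*For Whittle–Matérn measures with $t\ge1/2$, assertion (ii) holds with $U=\mathbb T^3$.*

*Proof.* Fix $\Lambda$, $l$ and $\chi\in C_c^\infty((0,1)^3)$, and take $\varepsilon=\gamma/12$. Partition the support of $\chi$ by cubes $Q$ of side about $K^{-\varepsilon}$. Apply (3.1) to each $\chi1_Q$ and each $|n|^{4h}$. By Markov's inequality and the Borel–Cantelli lemma, $\mathbb P_\Lambda$-almost surely all the errors are at most $K^{-\gamma/2}$ for large $J$.

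If $\nabla p\ne0$ on $\operatorname{supp}\chi$, combine the statistics on each cube with the coefficients of $P_{n_0}$, and sum over the cubes. Call the result $\mathcal T_J^\Lambda(\chi,p)$. By (4.1),
$$\mathcal T_J^\Lambda(\chi,p)=\int\chi\,\partial_lu_{<J}+O(K^{3\varepsilon-\gamma/2})\longrightarrow-\int u\,\partial_l\chi . \tag{4.2}$$
The left side depends only on $\nabla p$ near $\operatorname{supp}\chi$.

Take a countable family of functions $\chi$ that is dense among the test functions of each ball in $(0,1)^3$. Let $\Omega_\Lambda$ be the Borel set of $u\in C^{t_0}$ for which the limit in (4.2) holds, for all $l$ and all $\chi$ in the family with $\nabla p\ne0$ on $\operatorname{supp}\chi$. Since the events $\mathcal A_\Lambda$ increase, $\Omega=\bigcup_\Lambda\bigcap_{\Lambda'\ge\Lambda}\Omega_{\Lambda'}$ has full measure.

Any two elements of $\Omega$ lie in a common $\Omega_\Lambda$. So (4.2) gives $\nabla(u-u')=0$ on $U\cap\{\nabla p\ne0\}\cap(0,1)^3$. Continuity extends local constancy across the faces of the cube. This proves (i).

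For (ii), suppose that $u'=u+c$ on a ball in $U$. Then (1.1) gives $f=e^cf$ there, so $c=0$. Moreover $\{\nabla p\ne0\}$ is dense in $U$, since $f$ vanishes on any open set where $\nabla p$ does. By continuity, $u=u'$ on $U$.

For the last assertion we use the commutator argument of [7], which applies to all $u,u'\in C^\alpha$ with $1/3<\alpha<1$. Put $\varrho=e^{u'-u}-1$ and $\mathbf j=e^u\nabla p$. These are $C^\alpha$, with $\nabla\cdot\mathbf j=-f$ and $\nabla\cdot(\varrho\mathbf j)=0$.

Mollify at scale $\varepsilon$. Then $\nabla\cdot(\varrho_\varepsilon\mathbf j_\varepsilon)=\nabla\cdot\mathbf r_\varepsilon$ with $\mathbf r_\varepsilon=O(\varepsilon^{2\alpha})$, while $\nabla\varrho_\varepsilon=O(\varepsilon^{\alpha-1})$. Multiply by $\phi'(\varrho_\varepsilon)$, with $\phi\in C^2$, and let $\varepsilon\to0$. Since $3\alpha>1$, we obtain
$$\nabla\cdot(\phi(\varrho)\mathbf j)=\big(\varrho\phi'(\varrho)-\phi(\varrho)\big)f .$$
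Taking $\phi(z)=(z^2+\sigma^2)^{1/2}$ and $\sigma\to0$ gives $\nabla\cdot(|\varrho|\mathbf j)=0$. Testing with $p$ yields $\int|\varrho|e^u|\nabla p|^2=0$. Hence $\varrho=0$ on the dense set $\{\nabla p\ne0\}$. ∎

**Theorem 4.2.** *Let $\mu_0$ be a Besov or Whittle–Matérn measure with any $t>0$, and let $\{f\ne0\}$ be dense in $U$. For Whittle–Matérn measures with $t\ge1/2$, take $U=\mathbb T^3$. Then, for $\mu_0$-almost every true $u$ and every $\varepsilon>0$,*
$$\mu^N\Big(u':\sup_U|u'-u|\ge\varepsilon\Big)\longrightarrow0\quad\text{almost surely}.$$

*Proof.* We follow Doob [11]. By martingale convergence, $\mu^N$ almost surely converges weakly on $C(\mathbb T^3)$ to the conditional law of $u$ given the whole data sequence. By the law of large numbers, this sequence determines $p|_U$. The limit is therefore carried by $\{u'\in\Omega:p'=p\text{ on }U\}$. On that set, $u'=u$ on $U$ by Theorem 4.1. The portmanteau theorem and Fubini's theorem complete the proof. ∎

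### 4.2. Contraction of the posterior measure

Let $t_*=1/9$ in the Besov case and $t_*=1/17$ in the Gaussian case. Recall that $\gamma=1/2$ and $\gamma=1/2-t$ in these two cases respectively. Define
$$\kappa_*=\frac{t}{2t+5}\quad\text{if }t\le t_*,\qquad\kappa_*=\frac{2\gamma}{1+2t}\cdot\frac{t}{2t+5}\quad\text{if }t>t_* .$$

**Theorem 4.3.** *Let $\mu_0$ be a Besov measure with $s>3/q$, or a Whittle–Matérn measure with $0<t<1/2$, and let the truth be drawn from $\mu_0$.*

*(i) Let $V$ be a compact subset of $U\cap(0,1)^3\cap\{f\ne0\}$, and put $V_c=\{z\in V:|\nabla p(z)|\ge c\}$. For all $c,\varepsilon>0$,*
$$\mu^N\Big(u':\sup_{V_c}|u'-u|>N^{-\kappa_*+\varepsilon}\Big)\longrightarrow0\quad\text{in probability}.$$

*(ii) For every ball $V'$, every sequence $\varepsilon_N\to0$, and every possibly randomized estimator $\hat u$,*
$$\mathbb P\Big(\sup_{V'}|\hat u-u|\le\varepsilon_NN^{-t/(2t+5)}\Big)\longrightarrow0 .$$

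*In particular, the exponent in (i) is optimal when $t\le t_*$.*

*Proof.* Choose $J$ with $K\asymp N^{1/(2t+5)}$. Let $u'$ be a draw from the posterior, together with its summands, and put $v=u-u'$. Then $(u,\text{data})$ and $(u',\text{data})$ have the same law.

We work on the event that both draws lie in $\mathcal A_\Lambda$, and let $\Lambda\to\infty$ at the end. We write $X\lessapprox Y$ if $X\le C_\varepsilon K^{C\varepsilon}Y$ with probability tending to one, where $C$ does not depend on $\varepsilon$. All the probabilistic bounds below hold in every $L^m$. They therefore hold simultaneously over nets of polynomial size, and so uniformly over centres, scales and directions.

*Step 1: statistics from the data.* Split the sample into $4M$ groups with independent Poisson sizes of mean $N/(8M)$. With probability tending to one, at most $N$ observations are used.

Given $u$, each group provides an unbiased estimate of $\int\nabla p\cdot\theta_x=-\int p\,\nabla\cdot\theta_x$, namely a weighted sum of its $y_i$. By Rosenthal's inequality, the $L^m$ error is $O((K^5/N)^{1/2})=O(\delta)$.

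Use a different group for each factor in (3.7) and (3.8). This gives an unbiased estimate $\hat{\mathcal O}_J(x)$ of $\mathcal O_J(x)$. By (3.14), its $L^m$ error is $O(J^CK^{3/2-\gamma})$. Given $u$, the errors have range of dependence $2\rho_J$. So (3.1) remains true with $\hat{\mathcal O}_J$ in place of $\mathcal O_J$.

Fix $\Theta\in C_c^\infty(B)$ with integral one and vanishing moments of orders $1,\dots,r$, and put $\Theta_k=2^{3k}\Theta(2^k\cdot)$. Both $p$ and $p'$ are close to the same empirical averages. Hence, near $V$,
$$|\nabla^a\Theta_k*(p-p')|\lessapprox2^{ak}(2^{3k}/N)^{1/2}\qquad(a\le2,\ k\le J+1). \tag{4.3}$$
Taking $k=J$ and using the regularity of $p$ and $p'$ gives $|\nabla p-\nabla p'|\lessapprox\delta$.

Apply (3.1) to both $u$ and $u'$, with the same $\hat{\mathcal O}_J$. Subtract, and use (4.1) on cubes of side $K^{-\varepsilon}$. For the test functions below, which are supported where $|\nabla p|\ge c/2$, this gives
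$$\Big|\int\chi\,\nabla v_{<J}\Big|\lessapprox K^{-\gamma}\|\chi\|_2 . \tag{4.4}$$

*Step 2: the general rate.* Choose $k_0$, independent of $N$, so that on $B(z,2^{2-k_0})$ we have $|\nabla p|\ge c/2$ and $|f|\gtrsim1$, for every $z\in V_c$. Write
$$v=\Theta_{k_0}*v+\sum_{k\ge k_0}v_k,\qquad v_k=(\Theta_{k+1}-\Theta_k)*v .$$
The kernel of $v_k$ is the divergence of a compactly supported field with $L^2$ norm $O(2^{k/2})$. Also $|v-v_{<J}|\lessapprox\delta$. By (4.4) and the regularity of $v$, on $B(z,2^{-k_0})$ we have
$$|v_k|\lessapprox\min\big(K^{-\gamma}2^{k/2}+\delta,\ 2^{-kt}\big),\qquad|\nabla\Theta_{k_0}*v|\lessapprox K^{-\gamma}+\delta . \tag{4.5}$$
Summing over $k$, we find that the oscillation of $v$ on this ball satisfies $\operatorname{osc}v\lessapprox K^{-2\gamma t/(1+2t)}$.

Test both equations (1.1) with a nonnegative bump $\phi$ supported in the ball. This gives
$$\big(1-e^{-v(z)}\big)\int f\phi=O\big(\operatorname{osc}v+\sup|\nabla p-\nabla p'|\big).$$
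Hence $|v(z)|\lessapprox\operatorname{osc}v+\delta$, which proves the general rate.

*Step 3: the optimal rate.* Let $t\le t_*$ and $a=2\gamma-2t$. By (4.5), $|v_k|\lessapprox\delta$ if $2^k\le K^a$ or $2^k\ge K$. For the remaining $k$ put
$$\mathsf a=(K/2^k)^{2t},\qquad\varrho=\mathsf a\,2^{-k}.$$

Let $\Xi$ be the average of $\Theta_{k+1}-\Theta_k$ over translations along a segment of length $\varrho$. Since $\|\Xi\|_2^2\lesssim2^{3k}/\mathsf a$, for $h\ge k$ we have
$$\sum_{|\lambda|=h}\langle u_\lambda,\Xi\rangle^2\lesssim h^42^{-2ht}2^{3(k-h)}/\mathsf a .$$
For $h<k$, the kernel has mean zero and gains a factor $2^{h-k}$. Each summand meets a fraction $O(\min(1,2^{-h}/\varrho))$ of the segment. The same sum is therefore $O((1+h)^42^{-2ht}2^{h-k}/\mathsf a)$. The term $u_\emptyset$ contributes $O(2^{-k})$ to $\langle u,\Xi\rangle$. By Hoeffding's inequality, applied to $u$ and to $u'$,
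$$\text{the average of }v_k\text{ over any such segment is }\lessapprox2^{-kt}\mathsf a^{-1/2}=\delta .$$

Fix $z'\in B(z,2^{-k_0})$ and put $n=\nabla p(z')$. On $B(z',2\varrho)$,
$$e^{u-u(z')}\nabla p=\nabla p+(u-u(z'))\,n+O(K^\varepsilon\varrho^{2t}).$$
The same expansion holds for $u'$ and $p'$, with the same $n$ and an error $\lessapprox\varrho^{2t}$. Subtract the two expansions, take the divergence, and convolve with $\Theta_{k+1}-\Theta_k$. By (1.1) and (4.3),
$$|n\cdot\nabla v_k|\lessapprox2^k\delta\,(2^k/K)^{5/2}+2^k\varrho^{2t}\qquad\text{on }B(z',\varrho).$$
Compare $v_k(z')$ with its average along the segment from $z'$ in the direction $n$. We obtain
$$|v_k(z')|\lessapprox\delta+\mathsf a\,\delta\,(2^k/K)^{5/2}+\mathsf a^{1+2t}2^{-2kt}.$$
The second term is at most $\delta$. So is the third, provided that $2(1-a)(1+2t)\le2a-1$. This inequality holds for $t\le t_*$, since $a=1-2t$ in the Besov case and $a=1-4t$ in the Gaussian case. Hence $\operatorname{osc}v\lessapprox\delta$, and Step 2 gives $|v(z)|\lessapprox\delta$. This proves (i).

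*Step 4: the lower bound.* Write $u=\xi h+u^\perp$, where $\xi$ is independent of $u^\perp$ and has a fixed bounded density. We choose $h$ with $\|h\|_\infty\asymp\delta$, supported in a ball of radius $O(1/K)$ inside $V'$. In the Besov case $h$ is one weighted wavelet. In the Gaussian case it is a rescaled bump of unit Cameron–Martin norm.

Condition on $u^\perp$, and restrict to $\|u^\perp\|_{C^{t_0}}\le\Lambda$ and $|\xi|\le\Lambda$. Use the $W^{1,6/5}$ estimate for equations with continuous coefficients, and the embedding $W^{1,6/5}\subset L^2$. They show that varying $\xi$ changes $p$ in $L^2$ by
$$O(\|h\|_{L^{6/5}})=O(\delta K^{-5/2})=O(N^{-1/2}).$$
So the Kullback–Leibler divergence between the joint law of $(\xi,\text{data})$ and its law when the data are generated with $\xi=0$ is at most a constant $C_\Lambda$.

The event in (ii) confines $\xi$ to an interval of length $O(\varepsilon_N)$, determined by $\hat u$ and $u^\perp$. Under the second law this has probability $O(\varepsilon_N)$. By Fano's inequality, under the first it has probability at most $(C_\Lambda+\log2)/\log(c/\varepsilon_N)$, which tends to zero. Letting $\Lambda\to\infty$ proves (ii). ∎

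## 5. Conclusion

In three dimensions, the range $s>3/q$ in which [8] established well-posedness of the posterior is also a range of identifiability and consistency, for prior-almost every truth. Global consistency holds as well for every continuous Whittle–Matérn field. Our reconstruction uses the fine-scale randomness of the medium and does not solve a transport equation along characteristics. This is why it works locally and at arbitrarily low regularity.

The same feature limits the conclusions. The statistics of Theorem 3.1 are calibrated to the prior, and we make no claim about a prescribed truth or a misspecified prior.

Several questions remain. We have not determined the optimal rate for $t>t_*$, nor whether local identifiability holds for Whittle–Matérn priors with $t\ge1/2$. In two dimensions the signal $K^{-1}$ has the same order as the sampling error, and the method does not apply as it stands.
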